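\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introlocal}{Theorem \ref{thm:local}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}
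\DeclareMathOperator{\cp}{cap}

\title{Tropical Poincar\'e duality by gluing forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aksnes proved that a balanced fan of dimension at least two satisfies tropical
Poincar\'e duality over a principal ideal domain, provided that the stars of its
nonzero faces do and that its tropical Borel--Moore homology is concentrated in
top degree. That proof passes through a double complex and its two spectral
sequences.

We give a short proof which rests on the universal property of a cokernel and
works over every commutative ring. The same argument gives Aksnes's
characterization of local tropical Poincar\'e duality spaces. It also computes
the cokernel of the cap product when the vanishing hypothesis is dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a rational polyhedral fan of pure dimension $d$, and let $R$ be a
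commutative ring. The tropical homology and cohomology of \cite{IKMZ} take their
coefficients in $R$-modules $\F_p$ of $p$-vectors and $\F^p$ of $p$-forms
attached to the faces of $\Sigma$ (Definition~\ref{def:Fp}). Balanced weights $w$
on the facets determine a fundamental class, and with it \emph{cap products}
\[
  \frown[\Sigma,w]\colon H^q(\Sigma,\F^p)\longrightarrow
  H^{BM}_{d-q}(\Sigma,\F_{d-p}).
\]
\emph{Tropical Poincar\'e duality}, or TPD, is the statement that all of them are
bijective. It holds for Bergman fans of matroids over $\R$ and over $\Z$
\cite{JSS,JRS}. The main theorem of Aksnes \cite[Theorem~5.4]{Aks} deduces TPD
for a fan from TPD for the stars $\St(\gamma)$ of its nonzero faces. The purpose
of this article is to give an elementary proof of it, in the following form.

\begin{intromain}
Let $R$ be a commutative ring and $(\Sigma,w)$ an $R$-balanced fan of dimension
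$d\geq2$. Assume that $H^{BM}_q(\Sigma,\F_p)$ vanishes for every $p$ and every
$q\neq d$, and that TPD holds for the star of every ray. Then TPD holds for
$(\Sigma,w)$.
\end{intromain}

The idea is as follows. Near each ray, a top-dimensional cycle is the cap product
of a unique $p$-form. By uniqueness these forms agree on the two-dimensional
faces, so together they give a linear functional on the cokernel of
\[
  \partial\colon\bigoplus_{\dim\sigma=2}\F_p(\sigma)\longrightarrow
  \bigoplus_{\dim\tau=1}\F_p(\tau).
\]
The vanishing of $H_0^{BM}$ and $H_1^{BM}$ says that this cokernel is the module
of $p$-vectors at the vertex. The functional is therefore a $p$-form on $\Sigma$,
and its cap product is the given cycle.

A fan all of whose stars satisfy TPD is a \emph{local TPD space}. These are the
smooth fans of \cite{AP21} and the tropical homology manifolds of
\cite{AAPS,AP24}. The argument above applies at any face, and so it also proves
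the characterization in \cite[Theorem~5.10]{Aks}.

\begin{introlocal}
Let $R$ be a commutative ring. An $R$-balanced fan $(\Sigma,w)$ of dimension
$d\geq1$ is a local TPD space if and only if TPD holds for the stars of its faces
of codimension one and $H^{BM}_q(\St(\gamma),\F_p)=0$ for all $\gamma\in\Sigma$,
all $p$ and all $q\neq d$.
\end{introlocal}

In \cite{Aks}, both theorems are proved over a principal ideal domain. The cap
products are used there to embed the compactly supported cochain complex of
$\F^p$ in a complex built from the top homology groups of all the stars. The
second complex is shown to be exact below degree $d$ by comparing the two
spectral sequences of a double complex \cite[Proposition~5.3]{Aks}. The first is
treated with the universal coefficient theorem, and a long exact sequence
finishes the proof. Amini and Piquerez \cite[Section~1.5]{AP24} quote the first
theorem from \cite{Aks} and deduce the second by induction. A general duality
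theorem for cellular cosheaves, of the same kind as the exactness statement, is
due to Chenal \cite{Che}. We know of no other proof of Theorem~\ref{thm:main} in
the literature.

Our proof shares two ingredients with that of Aksnes: the cap product is injective
(see also \cite{AP21}), and it is compatible with passing to stars. Moreover,
\cite[Remarks~5.5 and~5.8]{Aks} already note that the hypothesis on $R$ enters
only through universal coefficients, and that a truncation of the spectral
sequence argument needs only the rays. What we add is that the exactness
statement is not needed at all. The second complex, the double complex, the
spectral sequences, universal coefficients and the long exact sequence can all be
left out. The pattern of the resulting argument is a classical one, familiar from
the extension of sections of a reflexive sheaf across codimension two
\cite[Proposition~1.6]{Har}. No result of \cite{Aks} is assumed below.

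We also prove two complements, on which the two theorems do not depend.
Proposition~\ref{prop:coker} shows that, when the stars of the rays satisfy TPD,
the cokernel of the cap product on $p$-forms is dual to $H_1^{BM}(\Sigma,\F_p)$.
Corollary~\ref{cor:geometric} extends the geometric form of
Theorem~\ref{thm:local}, given in \cite[Corollary~5.11]{Aks} for $R=\Z$, to all
commutative rings.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:stars}, we
prove Theorem~\ref{thm:main} and then compute the cokernel of the cap product.
Section~\ref{sec:local} treats local TPD spaces.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation for the standard objects in the statements above. We
recall tropical homology in Section~\ref{sub:homology} and the cap product in
Section~\ref{sub:cap}. Throughout, $R$ is a nonzero commutative ring, which we
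omit from the notation.

\subsection{Fans, stars and tropical homology}\label{sub:homology}

Let $N$ be a lattice and $\Sigma$ a fan of strictly convex rational cones in
$N\otimes\R$, of pure dimension $d\geq1$. We write $\Sigma^q$ for the set of
faces of dimension $q$, and $\tau\preceq\sigma$ when $\tau$ is a face of
$\sigma$. The zero cone is the \emph{vertex} $v$, and the elements of $\Sigma^1$
and $\Sigma^d$ are the \emph{rays} and the \emph{facets}. The letter $\alpha$
always denotes a facet. Put $L(\sigma)=N\cap\spn\sigma$.

Orient every face, and let $\Or(\tau,\sigma)=\pm1$ be the incidence sign of a
face $\tau$ of codimension one in $\sigma$. We orient the rays so that
$\Or(v,\tau)=1$. As in any cell complex,
\begin{equation}\label{eq:signs}
  \sum_{\gamma\prec\tau\prec\sigma}\Or(\gamma,\tau)\,\Or(\tau,\sigma)=0
  \qquad\text{if $\gamma\prec\sigma$ and $\dim\sigma=\dim\gamma+2$.}
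\end{equation}

\begin{definition}[\cite{IKMZ,JRS}]\label{def:Fp}
For $0\leq p\leq d$, the modules of \emph{$p$-vectors} and of \emph{$p$-forms} at
a face $\sigma$ are the free $R$-modules
\[
  \F_p(\sigma)=\Bigl(\sum_{\alpha\succeq\sigma}{\textstyle\bigwedge^p}
  L(\alpha)\Bigr)\otimes_\Z R,
  \qquad
  \F^p(\sigma)=\Hom_R(\F_p(\sigma),R),
\]
where the sum is taken in $\bigwedge^pN$. For $\tau\preceq\sigma$, the inclusion
of lattices induces a map $\iota_{\sigma,\tau}\colon\F_p(\sigma)\to\F_p(\tau)$.
The \emph{restriction} of $u\in\F^p(\tau)$ to $\sigma$ is
$u|_\sigma=u\circ\iota_{\sigma,\tau}$.
\end{definition}

By definition, $\F_p(\sigma)$ is generated by the images of the $\F_p(\alpha)$
with $\alpha\succeq\sigma$.

\begin{definition}\label{def:star}
The \emph{star} $\St(\gamma)$ of a face $\gamma$ has one cell $\sigma+\spn\gamma$
for each $\sigma\succeq\gamma$. In particular $\St(v)=\Sigma$. Its
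\emph{tropical Borel--Moore homology} $H_q^{BM}(\St(\gamma),\F_p)$ is the
homology of the complex
\[
  C_q(\gamma,\F_p)=\bigoplus_{\substack{\sigma\in\Sigma^q\\ \sigma\succeq\gamma}}
  \F_p(\sigma),
  \qquad
  \partial x=\sum_{\substack{\tau\in\Sigma^{q-1}\\ \gamma\preceq\tau\prec\sigma}}
  \Or(\tau,\sigma)\,\iota_{\sigma,\tau}(x)
  \quad\text{for }x\in\F_p(\sigma).
\]
Its \emph{tropical cohomology} $H^q(\St(\gamma),\F^p)$ is $\F^p(\gamma)$ for
$q=0$, and is zero for $q>0$.
\end{definition}

There are no chains above degree $d$, so $H_d^{BM}$ is the module of $d$-cycles.

\subsection{Balancing and the cap product}\label{sub:cap}

Let $\Lambda_\alpha=e_1\wedge\dots\wedge e_d\in\F_d(\alpha)$, where
$e_1,\dots,e_d$ is a positively oriented basis of $L(\alpha)$.

\begin{definition}
Let $w\colon\Sigma^d\to R$ be a function whose values are not zero-divisors. The
fan $(\Sigma,w)$ is \emph{$R$-balanced} if
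$(w(\alpha)\Lambda_\alpha)_\alpha\in C_d(v,\F_d)$ is a cycle. The components with
$\alpha\succeq\gamma$ then form the \emph{fundamental cycle} of $\St(\gamma)$.
The star is \emph{uniquely $R$-balanced} if this cycle generates
$H_d^{BM}(\St(\gamma),\F_d)$.
\end{definition}

From now on $(\Sigma,w)$ is $R$-balanced. Contraction with $\Lambda_\alpha$ is
given on the standard bases by $e_I^*\ctr\Lambda_\alpha=\pm e_{I^c}$, where $I^c$
is the complement of $I$ in $\{1,\dots,d\}$. Hence the map
\begin{equation}\label{eq:contraction}
  \F^p(\alpha)\longrightarrow\F_{d-p}(\alpha),\qquad
  u\longmapsto u\ctr w(\alpha)\Lambda_\alpha,
\end{equation}
is injective, and it is bijective when $w(\alpha)$ is a unit.

\begin{definition}[\cite{JRS,Aks}]\label{def:tpd}
The \emph{cap product} with the fundamental cycle of $\St(\gamma)$ is the map
\[
  \cp^p_\gamma\colon\F^p(\gamma)\longrightarrow H_d^{BM}(\St(\gamma),\F_{d-p}),
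  \qquad
  u\longmapsto\bigl(u|_\alpha\ctr w(\alpha)\Lambda_\alpha\bigr)_{\alpha\succeq\gamma}.
\]
The cap products in positive cohomological degree have zero source. Thus
$\St(\gamma)$ \emph{satisfies TPD} when, for every $p$, the map $\cp_\gamma^p$ is
bijective and $H_q^{BM}(\St(\gamma),\F_p)=0$ for $q\neq d$. If this holds for
every $\gamma\in\Sigma$, then $\Sigma$ is a \emph{local TPD space}.
\end{definition}

\begin{remark}
Two standard facts are implicit in these definitions, and we recall why they hold
over any $R$.

First, $\cp^p_\gamma(u)$ is a cycle. The coproduct of the exterior algebra
induces maps $\F_d(\sigma)\to\F_p(\sigma)\otimes_R\F_{d-p}(\sigma)$ compatible
with the maps $\iota$. Up to a fixed sign, contraction with $u$ applies
$u|_\sigma$ to the first factor, so it commutes with $\partial$.

Second, nothing changes if $\St(\gamma)$ is subdivided into a pointed fan
$\Delta$, as it is in \cite{Aks}. This is the usual invariance of cellular
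homology, see \cite[Proposition~2.2]{MZ} and \cite[Remark~2.8]{JRS}. A cone of
$\Delta$ has the same module $\F_p$ as the smallest cell of $\St(\gamma)$
containing it. In particular, the forms at the vertex of $\Delta$ are
$\F^p(\gamma)$. Subdivision of cells is a chain map which commutes with the cap
product. On each open cell of $\St(\gamma)$ the coefficients are constant, and the
map is an isomorphism on Borel--Moore homology. The same follows for the whole
star by induction over its skeleta.
\end{remark}

\section{Tropical Poincar\'e duality from stars}\label{sec:stars}

Section~\ref{sub:gluing} contains the whole proof of Theorem~\ref{thm:main}. In
Section~\ref{sub:coker}, we describe what happens without the vanishing
hypothesis.

\subsection{Gluing forms}\label{sub:gluing}

Let $c=(c_\alpha)\in C_d(\gamma,\F_{d-p})$ and let $\sigma\succeq\gamma$. We say
that a form $u\in\F^p(\sigma)$ \emph{represents $c$ at $\sigma$} if
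\[
  c_\alpha=u|_\alpha\ctr w(\alpha)\Lambda_\alpha
  \qquad\text{for every facet }\alpha\succeq\sigma.
\]

\begin{lemma}\label{lem:unique}
At most one form represents $c$ at $\sigma$. In particular, every map
$\cp^p_\gamma$ is injective.
\end{lemma}

\begin{proof}
Since \eqref{eq:contraction} is injective, $c_\alpha$ determines $u|_\alpha$.
These restrictions determine $u$, because the images of the $\F_p(\alpha)$
generate $\F_p(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:glue}
Fix $p$ and a face $\gamma$ of dimension $r<d$. Assume that $\cp^p_\tau$ is
surjective for every face $\tau\succ\gamma$ of dimension $r+1$, and that
$H^{BM}_{r+1}(\St(\gamma),\F_p)=0$. Then $\cp^p_\gamma$ is surjective.
\end{proposition}

\begin{proof}
Let $\tau$ and $\sigma$ range over the faces containing $\gamma$ of dimensions
$r+1$ and $r+2$ respectively. Let $c\in C_d(\gamma,\F_{d-p})$ be a cycle. Its
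components $c_\alpha$ with $\alpha\succeq\tau$ form a cycle on $\St(\tau)$, so
some form $u_\tau$ represents $c$ at $\tau$. For $\sigma\succ\tau$, the form
$u_\sigma=u_\tau|_\sigma$ represents $c$ at $\sigma$, so it does not depend on
$\tau$ by Lemma~\ref{lem:unique}. Define a linear functional
\[
  U_c\colon C_{r+1}(\gamma,\F_p)\longrightarrow R,\qquad
  U_c(x)=\Or(\gamma,\tau)\,u_\tau(x)\quad\text{for }x\in\F_p(\tau).
\]
For $y\in\F_p(\sigma)$, equation \eqref{eq:signs} gives
\[
  U_c(\partial y)=\sum_{\gamma\prec\tau\prec\sigma}
  \Or(\gamma,\tau)\,\Or(\tau,\sigma)\,u_\sigma(y)=0.
\]
Now the sequence
\[
  C_{r+2}(\gamma,\F_p)\xrightarrow{\ \partial\ }C_{r+1}(\gamma,\F_p)
  \xrightarrow{\ \partial\ }\F_p(\gamma)\longrightarrow0
\]
is exact: in the middle by hypothesis, and on the right because every facet
containing $\gamma$ contains some $\tau$. Hence $U_c=u\circ\partial$ for some
$u\in\F^p(\gamma)$. On the summand $\F_p(\tau)$, this says that $u|_\tau=u_\tau$.
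As every facet containing $\gamma$ contains some $\tau$, we get
$\cp^p_\gamma(u)=c$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring and $(\Sigma,w)$ an $R$-balanced fan of dimension
$d\geq2$. Assume that $H^{BM}_q(\Sigma,\F_p)$ vanishes for every $p$ and every
$q\neq d$, and that TPD holds for the star of every ray. Then TPD holds for
$(\Sigma,w)$.
\end{theorem}

\begin{proof}
We only have to show that each $\cp^p_v$ is bijective. It is injective by
Lemma~\ref{lem:unique}. Since $d\geq2$, we have $H_1^{BM}(\Sigma,\F_p)=0$, so it
is surjective by Proposition~\ref{prop:glue} with $\gamma=v$.
\end{proof}

\begin{remark}
In \cite[Theorem~5.4]{Aks}, TPD is assumed for all stars ``$\St(\gamma)\neq\Sigma$''.
This means for all $\gamma\neq v$, as in the abstract of \cite{Aks} and in
\cite[Section~1.5]{AP24}, so Theorem~\ref{thm:main} contains that result. The
inequality cannot refer to supports. Indeed, take the union of two coordinate
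planes in $\R^3$, with weight $1$. Every star with a different support is a plane
and the homology is concentrated in degree two, but TPD fails (see
Proposition~\ref{prop:codim1}).
\end{remark}

\subsection{The cokernel of the cap product}\label{sub:coker}

The functional $U_c$ was constructed without using any vanishing. In general, its
values on $1$-cycles are exactly the obstruction to writing $c$ as a cap product.

\begin{proposition}\label{prop:coker}
Let $d\geq2$, fix $p$, and assume that $\cp^p_\tau$ is surjective for every ray
$\tau$. Then
\[
  \coker(\cp_v^p)\cong\Hom_R\bigl(H_1^{BM}(\Sigma,\F_p),R\bigr).
\]
\end{proposition}

\begin{proof}
Put $Q=C_1(v,\F_p)/\partial C_2(v,\F_p)$. The proof of
Proposition~\ref{prop:glue} gives a linear map
\[
  H_d^{BM}(\Sigma,\F_{d-p})\longrightarrow\Hom_R(Q,R),\qquad c\longmapsto U_c.
\]
It is injective, because every facet contains a ray.

It is also surjective. A functional on $Q$ is a family of forms
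$u_\tau\in\F^p(\tau)$, one for each ray, such that
$u_\tau|_\sigma=u_{\tau'}|_\sigma$ whenever $\tau$ and $\tau'$ are the rays of a
face $\sigma\in\Sigma^2$. A facet $\alpha$ is the cone over a polytope, and the
graph of a polytope is connected. Hence
$c_\alpha=u_\tau|_\alpha\ctr w(\alpha)\Lambda_\alpha$ does not depend on the ray
$\tau\prec\alpha$. Since $d\geq2$, each $\beta\in\Sigma^{d-1}$ contains a ray
$\tau$, and the $\beta$-component of $\partial c$ is that of
$\partial\cp^p_\tau(u_\tau)=0$. So $c$ is a cycle, and $U_c$ is the given
functional.

Under this isomorphism $\cp_v^p(u)$ corresponds to $u\circ\partial$. The exact
sequence
\[
  0\longrightarrow H_1^{BM}(\Sigma,\F_p)\longrightarrow Q
  \xrightarrow{\ \partial\ }\F_p(v)\longrightarrow0
\]
splits because $\F_p(v)$ is free, and dualizing it gives the result.
\end{proof}

\begin{example}
Let $R=\Q$, and let $\Sigma$ be the fan over the edges of the cube $[-1,1]^3$,
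with weight $1$ (compare \cite[Section~11.1]{AP21} and \cite[Example~5.6]{Aks}).
The stars of the rays are uniquely balanced, so they satisfy TPD by
Proposition~\ref{prop:codim1} below. The complex $C_\bullet(v,\F_2)$ has the form
$\Q^{12}\to\Q^{16}\to\Q^3$, with $H_2^{BM}\cong\Q$ and $H_0^{BM}=0$. Hence
$H_1^{BM}(\Sigma,\F_2)\cong\Q^2$. On the other side, $\cp_v^2$ embeds
$\F^2(v)\cong\Q^3$ in the cycle space of the graph of the cube, which has
dimension $12-8+1=5$. Its cokernel has dimension two, as predicted.
\end{example}

\section{Local tropical Poincar\'e duality}\label{sec:local}

In Section~\ref{sub:local}, we apply Proposition~\ref{prop:glue} to one face
after another to prove Theorem~\ref{thm:local}. In Section~\ref{sub:codim1}, we
express the condition in codimension one in terms of the weights.

\subsection{Reduction to codimension one}\label{sub:local}

Proposition~\ref{prop:glue} passes from larger faces to smaller ones, so the
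facets need a separate observation.

\begin{lemma}\label{lem:units}
If $\beta\in\Sigma^{d-1}$ and $\cp_\beta^d$ is surjective, then $w(\alpha)$ is a
unit for every facet $\alpha\succ\beta$.
\end{lemma}

\begin{proof}
There is a second facet $\alpha'\succ\beta$. Otherwise $\iota_{\alpha,\beta}$
would be the identity, and balancing would give $w(\alpha)=0$. The chain in
$C_d(\beta,\F_0)$ with coefficient $\Or(\beta,\alpha)$ at $\alpha$, coefficient
$-\Or(\beta,\alpha')$ at $\alpha'$, and zero elsewhere is a cycle. It is therefore
a cap product, so its coefficient $\pm1$ at $\alpha$ is a multiple of $w(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $R$ be a commutative ring. An $R$-balanced fan $(\Sigma,w)$ of dimension
$d\geq1$ is a local TPD space if and only if TPD holds for the stars of its faces
of codimension one and $H^{BM}_q(\St(\gamma),\F_p)=0$ for all $\gamma\in\Sigma$,
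all $p$ and all $q\neq d$.
\end{theorem}

\begin{proof}
The conditions are necessary by Definition~\ref{def:tpd}. Conversely, assume that
they hold. By Lemma~\ref{lem:unique}, it suffices to show that every
$\cp^p_\gamma$ is surjective. Let $r=\dim\gamma$. For $r=d$, the map is
\eqref{eq:contraction}, and the weight is a unit by Lemma~\ref{lem:units}. For
$r=d-1$, surjectivity is assumed. For $r\leq d-2$, we have
$H_{r+1}^{BM}(\St(\gamma),\F_p)=0$, so surjectivity follows from
Proposition~\ref{prop:glue} by descending induction on $r$.
\end{proof}

\subsection{Stars in codimension one}\label{sub:codim1}

For $d=1$, the next proposition is the classification in
\cite[Theorem~4.8]{Aks}. For $R=\Z$ and any $d$, it is deduced from that case by
a K\"unneth formula in the proof of \cite[Corollary~5.11]{Aks}. We compute
directly.

\begin{proposition}\label{prop:codim1}
Let $\beta\in\Sigma^{d-1}$. The tropical Borel--Moore homology of $\St(\beta)$ is
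concentrated in degree $d$. TPD holds for $\St(\beta)$ if and only if this star is
uniquely $R$-balanced and its weights are units.
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be the facets containing $\beta$, and let
$\mathbf w=(w_1,\dots,w_m)$ be their weights. Choose a splitting
$N=L(\beta)\oplus N'$, and write $L(\alpha_i)=L(\beta)\oplus\Z n_i$ with
$n_i\in N'$ pointing to the side of $\alpha_i$. We may take
$\Lambda_{\alpha_i}=n_i\wedge\Lambda_\beta$ for a generator $\Lambda_\beta$ of
$\bigwedge^{d-1}L(\beta)$. The signs $\Or(\beta,\alpha_i)$ are then all equal. Put
$E=(\sum_i\Z n_i)\otimes R$ and $M_k=\bigwedge^kL(\beta)\otimes R$, so that
\[
  \F_k(\alpha_i)=M_k\oplus(Rn_i\otimes M_{k-1}),\qquad
  \F_k(\beta)=M_k\oplus(E\otimes M_{k-1}).
\]
Consider the surjections $s\colon R^m\to R$ and $t\colon R^m\to E$ given by
$s(x)=\sum x_i$ and $t(x)=\sum x_in_i$. Up to sign, the only differential of
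$C_\bullet(\beta,\F_k)$ is $(s\otimes\mathrm{id})\oplus(t\otimes\mathrm{id})$.
It is surjective, which proves the first claim, and
\[
  H_d^{BM}(\St(\beta),\F_k)=(\ker s\otimes M_k)\oplus(\ker t\otimes M_{k-1}).
\]
Contraction with $\Lambda_\beta$ identifies $M_j^*$ with $M_{d-1-j}$. Up to signs,
$\cp_\beta^p$ then becomes the direct sum of the two maps
\[
  a\colon R\to\ker t,\quad 1\mapsto\mathbf w,
  \qquad\qquad
  b\colon E^*\to\ker s,\quad \ell\mapsto(w_i\,\ell(n_i))_i,
\]
tensored with $M_p^*$ and $M_{p-1}^*$ respectively. For $p=0$ this is $a$, and for
$p=d$ it is $b$. So TPD holds exactly when $a$ and $b$ are surjective.

Surjectivity of $a$ means that the star is uniquely $R$-balanced. If $b$ is
surjective, the $w_i$ are units by Lemma~\ref{lem:units}. Conversely, suppose that
$\ker t=R\mathbf w$ and that the $w_i$ are units, and let $c\in\ker s$. The
functional $x\mapsto\sum x_ic_i/w_i$ on $R^m$ vanishes on $\mathbf w$. It
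therefore equals $\ell\circ t$ for some $\ell\in E^*$, and $b(\ell)=c$.
\end{proof}

\begin{corollary}\label{cor:geometric}
Over any commutative ring $R$, an $R$-balanced fan $(\Sigma,w)$ of dimension
$d\geq 1$ is a local TPD space if and only if its weights are units, the stars of
its faces of codimension one are uniquely $R$-balanced, and
$H_q^{BM}(\St(\gamma),\F_p)=0$ for all $\gamma$, all $p$ and all $q\neq d$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:local} and Proposition~\ref{prop:codim1}.
\end{proof}

Aksnes asks for a geometric description of the vanishing condition
\cite[Question~5.13]{Aks}. To make the maps $\cp^p_\gamma$ bijective, we used
vanishing in only one degree at each face. This singles out a part of that
problem, which we leave open.

\begin{question}
Which balanced fans satisfy $H^{BM}_{\dim\gamma+1}(\St(\gamma),\F_p)=0$ for all
$p$ and all faces $\gamma$ of codimension at least two?
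\end{question}

\end{document}
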